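\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A sharp quasipolynomial Ramsey bound for two-colored paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A commutator path in an edge-colored complete graph on $[n]$ is a path
with four edges, colored $a,b,a,b$, in which the two edges of each
color are traversed in opposite directions. We prove that the largest
$n$ for which $K_n$ has a $k$-edge-coloring with neither a
monochromatic triangle nor a commutator path is $2^{\Theta(\log^2 k)}$.
The lower bound strengthens a theorem of Mubayi, and the upper bound
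extends to every edge-colored tree. Our construction also gives a short
proof that the Erd\H{o}s--Gy\'arf\'as function $f(n,p,p-1)$ is
subpolynomial.
\end{abstract}

\section{Introduction}

Let $R(t;k)$ be the least $n$ such that coloring the edges of $K_n$
with $k$ colors always produces a monochromatic $K_t$. The classical
upper bound $k^{kt}$ is now known to have the right shape. OpenAI
showed that $R(3;k)\geq k^{k/3-o(k)}$ (see \cite{St}), and Yang and Mao
\cite{YaMa} showed that $\log R(t;k)$ has order $kt\log k$. Much less
is understood when we look for a subgraph with two colors instead of
one.

Following Erd\H{o}s and Gy\'arf\'as \cite{ErGy}, let $f(n,p,q)$ be the
fewest colors with which the edges of $K_n$ can be colored so that each
$K_p$ gets at least $q$ colors. They proved that $f(n,p,p)$ is
polynomial in $n$, and singled out $f(n,4,3)$ as a basic open case. Let
$g(k)$ be the largest $n$ with $f(n,4,3)\leq k$. Mubayi \cite{Mu} proved
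that $g(k)\geq 2^{c\log^2k}$. Fox and Sudakov \cite{FoSu}, improving on
Kostochka and Mubayi \cite{KoMu}, proved that $g(k)\leq 2^{O(k)}$, and
suggested that Mubayi's bound is the nearer to the truth. Conlon, Fox,
Lee and Sudakov \cite{CFLS} later showed that for all $p\geq4$,
\begin{equation}\label{cfls}
f(n,p,p-1)\leq 2^{16p(\log n)^{1-1/(p-2)}\log\log n},
\end{equation}
and Zhang \cite{Zh} obtained a similar bound for colorings in which each
$K_p$ has a color of odd multiplicity. These bounds all have
intermediate growth, and it is natural to ask whether that reflects the
problems or only the constructions. In this note we give a two-colored
pattern for which Mubayi's rate of growth is the true one.

The $K_4$ found in \cite{KoMu,FoSu} is either monochromatic or made of a
$4$-cycle in one color and a matching in another. In the second case it
contains a $4$-cycle whose colors alternate. We study an ordered version
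of this cycle, cut open at a vertex. Take the vertex set of $K_n$ to be
$[n]$. A {\it commutator path} is a path $v_0v_1v_2v_3v_4$ whose edges
have colors $a,b,a,b$ with $a\neq b$, such that along the path one edge
of each color goes up and the other goes down. If a downward edge is
recorded as the inverse of its color, then the path spells a commutator
such as $aba^{-1}b^{-1}$. Let $h(k)$ be the largest $n$ for which $K_n$
has a $k$-edge-coloring with no monochromatic triangle and no commutator
path.

\begin{theorem}\label{main}
We have $h(k)=2^{\Theta(\log^2k)}$.
\end{theorem}

The coloring behind the lower bound also gives every $K_4$ at least
three colors, so it strengthens Mubayi's theorem. Our upper bound,
however, does not apply to $g(k)$, since a path need not close up. We do
not improve the known bounds on $g(k)$ here.

The upper bound holds for all trees. Let $F$ be a tree whose edges are
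colored with $1,\ldots,t$, each color being used. A {\it copy} of $F$ in
an edge-colored $K_n$ consists of an injection $\phi:V(F)\to[n]$ and
distinct colors $a_1,\ldots,a_t$ such that edges of color $i$ are mapped
to edges of color $a_i$. The copy is {\it cubical} if every vertex of $F$
can be given $t$ signs so that, along an edge of color $i$, exactly the
$i$th sign changes and the end whose $i$th sign is $+$ has the smaller
image. The cubical copies of the path colored $1,2,1,2$ are the
commutator paths.

\begin{theorem}\label{trees}
Let $F$ be an edge-colored tree with $f\geq2$ vertices and let $k\geq2$.
If $n\geq 2^{2200f^7\log^2k}$, then every $k$-edge-coloring of $K_n$
contains a monochromatic triangle or a cubical copy of $F$.
\end{theorem}

By Theorem \ref{main}, the exponent $\log^2k$ is best possible for every
tree that contains an alternating path with four edges.

The commutator path is the first in a series of obstructions. For a
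color $a$, let $L_a$ be the set of smaller ends and $R_a$ the set of
larger ends of the edges of color $a$. We call these sets the
{\it sides} of $a$. The {\it color digraph} has an arc $a\to b$ if some
edge of color $b$ has both ends in the same side of $a$. We allow $a=b$
and count a loop as a directed cycle of length one. The {\it girth} of a
digraph is the length of its shortest directed cycle. Let $h_r(k)$ be
the largest $n$ for which $K_n$ has a $k$-edge-coloring whose color
digraph has girth greater than $r$.

\begin{theorem}\label{girth}
For each $r\geq2$ there are $c,C>0$ such that, for large $k$,
$$c\,\frac{(\log k)^{1+1/(r-1)}}{(\log\log k)^{1/(r-1)}}\leq\log h_r(k)
\leq C(\log k)^{1+1/\lfloor r/2\rfloor}.$$
\end{theorem}

A short argument shows that girth greater than $p-2$ forces $p-1$ colors
on every $K_p$. This gives a new proof of (\ref{cfls}), with a slightly
smaller logarithmic factor.

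\begin{corollary}\label{eg}
For fixed $p\geq4$,
$$\log f(n,p,p-1)=O\big((\log n)^{1-1/(p-2)}(\log\log n)^{1/(p-2)}\big).$$
\end{corollary}

The upper bound in Theorem \ref{girth} shows that for colorings of this
kind the exponent of $\log n$ must be $1-\Theta(1/p)$, as it is in
(\ref{cfls}).

Theorems \ref{main} and \ref{trees} are proved in Section
\ref{proofmain}. Section \ref{longer} deals with longer cycles of
colors, and Section \ref{remarks} lists some open problems. Logarithms
and entropies are taken in base $2$. We have not tried to find the best
constants.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Both bounds come from one comparison. Suppose that every vertex has many
features, each worth about $\log k$ bits. When $n$ is around $k^s$, two
vertices can have $s$ features in common, and in a good code they have
no more than that. If $s$ is a small multiple of $\log k$, the color of
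an edge can be chosen in response to all the common features of its
ends. This gives the construction. If $s$ is a large multiple of
$\log k$, the color is nearly independent of a typical common feature.
We apply this when the features are themselves colors, and deduce that
one can walk along an edge of one color while keeping several other
colors available. Repeating such steps embeds any tree.

We begin with the construction. Call a nonempty digraph
{\it $s$-dominating} if every set of at most $s$ of its vertices has a
common out-neighbor.

\begin{lemma}\label{code}
Let $G$ be an $s$-dominating digraph of girth greater than $r\geq1$, and
let $q\geq|V(G)|$ be a prime. Then $K_n$ with $n=q^{s+1}$ has an
edge-coloring with at most $q^3$ colors whose color digraph has girth
greater than $r$.
\end{lemma}
\begin{proof}
Regard $V(G)$ as a subset of $\mathbb F_q$. Identify $[n]$, in any way,
with the set of polynomials over $\mathbb F_q$ of degree at most $s$.
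For $x<y$, the set
$$A(x,y)=\{u\in V(G):x(u)=y(u)\}$$
has at most $s$ elements. Choose a common out-neighbor $j$ of $A(x,y)$,
and give the edge $xy$ the color $(j,x(j),y(j))$.

Suppose that $a=(j,\alpha,\beta)$ and $b=(j',\alpha',\beta')$ are colors
with $a\to b$. Every polynomial in $L_a$ has value $\alpha$ at $j$, and
every polynomial in $R_a$ has value $\beta$ at $j$. So an edge $xy$ of
color $b$ inside a side of $a$ satisfies $j\in A(x,y)$. By the choice of
the color of $xy$, there is an arc from $j$ to $j'$ in $G$. Thus a
directed cycle in the color digraph gives a closed directed walk of the
same length in $G$, and this length must exceed $r$.
\end{proof}

We turn to the upper bound. Fix a $k$-edge-coloring $\chi$ of $K_n$. Let
$\Lambda=\{0\}\cup([k]\times\{+,-\})$ and $K=|\Lambda|=2k+1$. We call the
elements of $\Lambda$ {\it symbols}. Put
$$\sigma(x,y)=\begin{cases}(\chi(xy),+)&\text{if }x<y,\\
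(\chi(xy),-)&\text{if }x>y,\\ 0&\text{if }x=y.\end{cases}$$
To {\it reverse} a symbol is to change its sign, with $0$ left as it is.
Thus $\sigma(y,x)$ is the reverse of $\sigma(x,y)$.

The next lemma is the main step. It produces a random pair of vertices
that share $s$ random symbols, in such a way that the symbol of the pair
has the same distribution as the shared ones.

\begin{lemma}\label{fixed}
Suppose that $\chi$ has no monochromatic triangle, and let $s\geq0$ and
$M\geq1$ be integers. There are distributions $Q_x$ on $\Lambda$, one for
each $x\in[n]$, and random variables $X,Y\in[n]$ and
$D=(D_1,\ldots,D_s)\in\Lambda^s$ with the following properties, where
$S=\sigma(X,Y)$.
\begin{enumerate}
\item[(i)] $X$ is uniform. Given $X=x$, the symbols $D_1,\ldots,D_s$ are
independent with distribution $Q_x$, and $S$ also has distribution $Q_x$.
\item[(ii)] $(X,Y,D)$ and $(Y,X,D)$ have the same distribution.
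\item[(iii)] $Q_x(a,+)+Q_x(a,-)\leq1/M$ for every vertex $x$ and color $a$.
\item[(iv)] $H(Y\mid X,D,S)\geq\log n-(s+M)\log K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given any family $Q=(Q_x)$ of distributions on $\Lambda$, perform the
following experiment. Choose $X$ uniformly and then choose
$D_1,\ldots,D_s$ independently from $Q_X$. Let $Z_1=D$. For
$j=1,\ldots,M$ in turn, draw $Y_j$ from the conditional distribution of
$X$ given $Z_j$, conditionally independently of $X$, and set
$$Z_{j+1}=\big(Z_j,Y_j,\sigma(X,Y_j)\big).$$
Finally choose $J\in[M]$ uniformly and independently, and let $Y=Y_J$.
Let $Q'_x$ be the distribution of $\sigma(X,Y)$ given $X=x$.

We claim that the map $Q\mapsto Q'$ is continuous. Write
$w_z(d)=\prod_iQ_z(d_i)$ for $d\in\Lambda^s$. When $w_x(d)>0$, the
probability that $(X,D,Y_1,\ldots,Y_M)=(x,d,y_1,\ldots,y_M)$ is
$$\frac{w_x(d)}{n}\prod_{j=1}^M
\frac{w_{y_j}(d)\,{\bf 1}[y_j\in U_j]}{\sum_{z\in U_j}w_z(d)},$$
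where $U_j$ is the set of $z$ with $\sigma(z,y_i)=\sigma(x,y_i)$ for all
$i<j$. Since $x\in U_j$, this is continuous in $Q$ wherever $w_x(d)>0$.
It is at most $w_x(d)$, so it is also continuous where $w_x(d)=0$. This
proves the claim. By Brouwer's fixed point theorem there is a family with
$Q'=Q$. We use this family, and then (i) holds.

Given $J$ and $Z_J$, the vertices $X$ and $Y$ are independent and
identically distributed. Since $Z_J$ includes $D$, this gives (ii).

For (iii), note that $\sigma(Y_j,Y_i)=\sigma(X,Y_i)$ whenever $i<j$. If
$XY_i$ and $XY_j$ were both edges of color $a$, then $Y_iY_j$ would be an
edge of color $a$ as well, giving a monochromatic triangle. So in each
outcome at most one of the pairs $XY_1,\ldots,XY_M$ is an edge of color
$a$. Hence, given $X=x$, the probability that $S$ has color $a$ is at
most $1/M$. As $Q_x=Q'_x$, this is (iii).

Lastly, $D$ carries at most $s\log K$ bits of information about $X$.
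Given $Z_j$, the vertex $Y_j$ carries none, and $\sigma(X,Y_j)$ adds at
most $\log K$. Hence $H(X\mid Z_j)\geq\log n-(s+j-1)\log K$. It follows
that
$$H(Y\mid X,D,S)\geq H(Y\mid X,J,Z_J)-\log K=H(X\mid J,Z_J)-\log K,$$
which gives (iv).
\end{proof}

We now use the elementary fact that a random variable of small entropy is
nearly independent of some member of a long independent sequence. The
same fact underlies correlation rounding (see, e.g., \cite{RaTa}).
Distances between distributions are measured in total variation.

\vspace{0.2cm}\noindent{\bf Proof of Theorem \ref{trees}:}
Suppose that $\chi$ has no monochromatic triangle, and that $F$ uses $t$
colors, so $t<f$. Set
$$\epsilon=\frac1{6f^2},\qquad B=\lceil\epsilon^{-2}\log K\rceil,\qquad
s=B(t-1),\qquad M=t^2,$$
and apply Lemma \ref{fixed}. We have $s\leq37f^5\log K$ and
$\log K\leq3\log k$, so the assumption on $n$ gives
\begin{equation}\label{size}
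(s+M)\log K+1\leq39f^5\log^2K\leq\epsilon(\log n-\log f).
\end{equation}

Split $D$ into $B$ blocks of $t-1$ symbols. The blocks are independent
given $X$, so their conditional mutual informations with $S$ add up to
at most $I(S;D\mid X)\leq\log K$. Fix a block $W$ with
$I(S;W\mid X)\leq\epsilon^2$.

A {\it state} is a pair $(x,\omega)\in[n]\times\Lambda^t$. Let $P$ be the
distribution on states in which $x$ is uniform and the entries of
$\omega$ are drawn independently from $Q_x$. For $i\in[t]$, let
$\omega^i$ be the sequence obtained from $W$ by inserting $S$ in position
$i$, and let $P_i$ be the distribution of $(X,\omega^i)$. By (i), the
relative entropy of $P_i$ with respect to $P$ is $I(S;W\mid X)$.
Pinsker's inequality shows that $P_i$ is within $\epsilon$ of $P$.

An {\it $i$-step} from a state $(x,\omega)$ is the following random move.
If $P_i(x,\omega)>0$, draw $y$ from the conditional distribution of $Y$
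given $(X,\omega^i)=(x,\omega)$, and note that then
$\sigma(x,y)=\omega_i$. Otherwise let $y=x$. In both cases move to
$(y,\omega')$, where $\omega'$ is $\omega$ with its $i$th entry reversed.
By (ii), an $i$-step preserves the distribution $P_i$. Therefore, if a
random state has distribution within $\delta$ of $P$, then after an
$i$-step it has distribution within $\delta+2\epsilon$ of $P$.

We also need to know that a step rarely lands in a prescribed small set.
For each state $z$, let $A_i(z)$ be a set of $f$ vertices in which an
$i$-step from $z$ is most likely to land, and let $p_i(z)$ be the
probability that it does so. The average of $p_i$ under $P_i$ is
$p={\bf Pr}(Y\in A_i(X,\omega^i))$. Distinguishing whether or not this
event occurs, we get
$$H(Y\mid X,D,S)\leq H(Y\mid X,\omega^i)\leq1+p\log f+(1-p)\log n.$$
Together with (iv) and (\ref{size}), this implies that $p\leq\epsilon$.

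Root $F$ and list its vertices so that parents come before children.
Give the root a state drawn from $P$. Give each later vertex the state
obtained by an $i$-step from the state of its parent, where $i$ is the
color of the edge joining them, using fresh randomness each time. Let
$\phi(v)$ be the first coordinate of the state of $v$.

A parent has depth at most $f-2$, so the distribution of its state is
within $2f\epsilon$ of every $P_i$. Given all earlier choices, the chance
that a child repeats an earlier value of $\phi$ is at most $p_i(z)$,
where $z$ is the state of its parent. On average this is at most
$\epsilon+2f\epsilon\leq3f\epsilon$. Hence $\phi$ fails to be injective
with probability less than $3f^2\epsilon=1/2$. By (iii), the probability
that two of the symbols at the root have the same color is at most
$\binom t2/M<1/2$. Fix an outcome in which neither event occurs.

Since $\phi$ is injective, every step changed the first coordinate. So if
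$v$ is the parent of $w$ along an edge of color $i$, then
$\sigma(\phi(v),\phi(w))$ is the $i$th symbol at $v$, and this symbol is
not $0$. Steps only reverse symbols, so the $i$th symbol has the same
color $a_i$ at every vertex of $F$, and $a_1,\ldots,a_t$ are distinct.
Thus $\phi$ is a copy of $F$, and the signs of the symbols show that it
is cubical. \hfill$\Box$

\vspace{0.2cm}\noindent{\bf Proof of Theorem \ref{main}:}
The upper bound is Theorem \ref{trees} for the path colored $1,2,1,2$.

For the lower bound, let $k$ be large and take a prime $q$ with
$k^{1/3}/2\leq q\leq k^{1/3}$. Erd\H{o}s \cite{Er} proved that there are
$s$-dominating tournaments with $O(s^22^s)$ vertices. So there is one
with at most $q$ vertices and $s=(1-o(1))\log q$. A tournament has girth
greater than $2$. Lemma \ref{code} now gives a coloring of $K_n$ with at
most $k$ colors, where
$$n=q^{s+1}=2^{(1/9-o(1))\log^2k},$$
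whose color digraph has no loops and no directed $2$-cycles.

If $x<y<z$ formed a triangle of color $a$, then the edge $xy$ would lie
in $L_a$, giving a loop at $a$. Suppose that $v_0v_1v_2v_3v_4$ is a
commutator path with colors $a,b,a,b$. The edges of color $a$ are
traversed in opposite directions, so $v_1$ and $v_2$ lie in the same side
of $a$, and $a\to b$. In the same way $v_2$ and $v_3$ lie in the same
side of $b$, and $b\to a$. This is a directed $2$-cycle, a contradiction.
\hfill$\Box$

\section{Longer Cycles of Colors}\label{longer}

In this section we prove Theorem \ref{girth} and Corollary \ref{eg}. Let
$s_r(m)$ be the largest $s$ for which there is an $s$-dominating digraph
with at most $m$ vertices and girth greater than $r$. The following
proposition shows that Lemma \ref{code} is essentially the best one can
do.

\begin{proposition}\label{reduction}
For every prime $q\leq k^{1/3}$ and every $r\geq2$,
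$$q^{s_r(q)+1}\leq h_r(k)\leq(2k+1)^{s_r(k)+1}.$$
\end{proposition}
\begin{proof}
The first inequality is Lemma \ref{code}. For the second, it is enough to
show that if $n>(2k+1)^s$, then the color digraph of any
$k$-edge-coloring of $K_n$ has an $s$-dominating subdigraph.

There are at most $(2k+1)^s$ families consisting of at most $s$ sides. So
some vertex $x$ has the property that no such family has intersection
exactly $\{x\}$. Let $C$ be the set of colors of the edges at $x$. Given
at most $s$ colors from $C$, choose for each of them a side containing
$x$. These sides have another common vertex $y$. The color of $xy$
belongs to $C$ and is an out-neighbor of each of the given colors. Hence
$C$ induces an $s$-dominating digraph.
\end{proof}

It remains to estimate $s_r(m)$. Anbalagan, Huang, Lovett, Norin, Vetta
and Wu \cite{AHLNVW} deduced from a theorem of Haight \cite{Ha} that it
tends to infinity with $m$. The next lemma combines their device of
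passing to a power of the digraph with the halving argument of Erd\H{o}s
\cite{Er}.

\begin{lemma}\label{small}
Let $s,\ell\geq1$. An $s$-dominating digraph of girth greater than
$2\ell$ has at least $2^{s^\ell}$ vertices.
\end{lemma}
\begin{proof}
Form a new digraph by joining $u$ to $v$ if there is a directed walk of
length $\ell$ from $u$ to $v$. It has no loops and no directed
$2$-cycles. It is $s^\ell$-dominating, as one sees by splitting a set
into at most $s$ parts of size at most $s^{\ell-1}$ and using induction
on $\ell$.

Let $U_0$ be its vertex set. Given a nonempty set $U_{i-1}$, choose
$u_i\in U_{i-1}$ with fewer than $|U_{i-1}|/2$ out-neighbors in
$U_{i-1}$, and let $U_i$ be the set of these out-neighbors. Then $U_i$ is
the common out-neighborhood of $u_1,\ldots,u_i$, so it is nonempty for
all $i\leq s^\ell$. Therefore $|U_0|\geq2^{s^\ell}$.
\end{proof}

In the other direction, we let each vertex carry a name together with the
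names of its recent ancestors. For $r=2$ this is essentially the bounded
labeling scheme of Alon, Attiya, Dolev, Dubois, Potop-Butucaru and
Tixeuil \cite{AADDPT}.

\begin{lemma}\label{names}
For all $r,s\geq2$, there is an $s$-dominating digraph of girth greater
than $r$ with at most $(2s^r+1)^{2s^{r-1}}$ vertices.
\end{lemma}
\begin{proof}
Let $m=2s^r$. The vertices are the tuples $(i,S_1,\ldots,S_{r-1})$ with
$i\in[m]$, $S_j\subset[m]\setminus\{i\}$ and $|S_j|\leq s^j$. There are
at most $(m+1)^{1+s+\cdots+s^{r-1}}\leq(m+1)^{2s^{r-1}}$ of them. Put an
arc from $u$ to $v$ if
$$i(u)\in S_1(v),\qquad S_j(u)\subset S_{j+1}(v)\ \text{ for }1\leq j\leq r-2,
\qquad i(v)\notin S_{r-1}(u).$$

Given a set $U$ of at most $s$ vertices, let $S_1=\{i(u):u\in U\}$ and
$S_{j+1}=\bigcup_{u\in U}S_j(u)$ for $1\leq j\leq r-1$. Since
$s+\cdots+s^r<m$, some $i\in[m]$ lies in none of $S_1,\ldots,S_r$. Then
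$(i,S_1,\ldots,S_{r-1})$ is a common out-neighbor of $U$.

Suppose that $v_0,v_1,\ldots,v_\ell=v_0$ is a directed cycle with
$\ell\leq r$. Then $i(v_0)\in S_j(v_j)$ for $1\leq j\leq\min(\ell,r-1)$.
If $\ell<r$, this puts $i(v_0)$ in $S_\ell(v_0)$, which is not allowed.
If $\ell=r$, it puts $i(v_0)$ in $S_{r-1}(v_{r-1})$, and so there is no
arc from $v_{r-1}$ to $v_0$.
\end{proof}

\vspace{0.2cm}\noindent{\bf Proof of Theorem \ref{girth}:}
Lemma \ref{small} gives $s_r(k)\leq(\log k)^{1/\lfloor r/2\rfloor}$, and
Lemma \ref{names} gives
$s_r(q)=\Omega\big((\log q/\log\log q)^{1/(r-1)}\big)$. Substitute these
into Proposition \ref{reduction}, with $q$ a prime between $k^{1/3}/2$
and $k^{1/3}$. \hfill$\Box$

\vspace{0.2cm}
The last lemma connects the color digraph with the function $f(n,p,q)$.

\begin{lemma}\label{peel}
If the color digraph has girth greater than $p-2$, then every $K_p$
receives at least $p-1$ colors.
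\end{lemma}
\begin{proof}
Let $U$ be a set of vertices and $C$ the set of colors on its edges. We
show by induction on $|U|$ that if $C$ spans no directed cycle, then
$|C|\geq|U|-1$. We may assume that $|U|\geq2$. Choose $a\in C$ with no
out-neighbor in $C$. Then $U$ has at most one vertex in each side of $a$,
so exactly one edge inside $U$ has color $a$. Delete one end of this edge
and apply the induction hypothesis.

If a $K_p$ had at most $p-2$ colors, then these colors would span no
directed cycle, contradicting what we have just proved.
\end{proof}

Corollary \ref{eg} follows from Lemma \ref{peel} and the lower bound in
Theorem \ref{girth} with $r=p-2$. The case $p=4$ of the lemma also shows
that the coloring used for Theorem \ref{main} gives every $K_4$ at least
three colors.

\section{Concluding Remarks}\label{remarks}

We have shown that the threshold for a commutator path is
$2^{\Theta(\log^2k)}$, and that no edge-colored tree needs more vertices.
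The random embedding in Theorem \ref{trees} controls only the edges of
the tree, and says nothing about the color of the edge between two of its
leaves. A different idea is needed for patterns with cycles. The first
such pattern is the $4$-cycle spelling $aba^{-1}b^{-1}$. Our construction
avoids it on $2^{\Omega(\log^2k)}$ vertices, but we do not know whether
this is optimal.

For $r\geq3$ the two exponents in Theorem \ref{girth} differ. By
Proposition \ref{reduction}, closing this gap is a question about
digraphs alone. The first open case asks for the least order of an
$s$-dominating digraph with no directed cycle of length at most three.
Lemmas \ref{small} and \ref{names} place its logarithm between $s$ and
$O(s^2\log s)$.

Finally, the converse of Lemma \ref{peel} is false, so Theorem
\ref{girth} gives no lower bound on $f(n,p,p-1)$. It does show that a
bound $\log f(n,p,p-1)\leq(\log n)^{1-c}$, with $c>0$ independent of $p$,
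could only come from colorings whose color digraphs have cycles of length
$O(1/c)$. It would be interesting to decide whether such a bound holds.

\end{document}
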